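\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Bad}{\mathrm{Bad}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Thr}{Thr}
\DeclareMathOperator{\median}{median}

\title{Sparse Fourier Transform in Any Dimension by a Volume Argument; Short and Gridless}
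\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Nakos, Song and Wang that $O(k\log k\log n)$ samples and $\wt O(n)$ time suffice for the sparse Fourier transform with the $\ell_\infty/\ell_2$ guarantee, in every dimension and for every universe size. The main difficulty is to use the same samples in many iterations. The original proof does so by rounding to randomly shifted grids and tracking the possible trajectories of the algorithm. We instead restart from a random point near the current estimate, and compare the volumes of two boxes.
\end{abstract}

\section{Introduction}

Compressed sensing studies how to recover a nearly sparse vector from few linear measurements \cite{ct06,d06}. In applications such as magnetic resonance imaging, the device can only take Fourier measurements, and each of them costs acquisition time. This leads to the sparse Fourier transform problem: approximate the $k$ largest Fourier coefficients of a length $n$ signal while reading as few of its entries as possible.

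Most algorithms for the problem belong to one of two families. The first uses filters to hash frequencies into buckets \cite{hikp12,ik14}. It reaches $O(k\log n)$ samples in constant dimension, with a hidden factor that is at least exponential in the dimension. The second samples at random and relies on the Restricted Isometry Property (RIP) \cite{ct06,rv08,hr16,bik26}. It is insensitive to the dimension, but its usual guarantee is the weaker $\ell_2/\ell_1$. Nakos, Song and Wang \cite{nsw19} avoided both tools, and obtained the $\ell_\infty/\ell_2$ guarantee from $O(k\log k\log n)$ samples in any dimension.

\paragraph{Our Contribution.}
We give a simpler proof of the main theorem of \cite{nsw19}, at full strength. We keep their elementary step, which halves the error using fresh samples, and replace their whole argument for sample reuse by one volume estimate (Lemma~\ref{lem:phase}). The correctness proof uses only Parseval's identity, Markov's inequality, Fubini's theorem and the union bound. It appears in full in Appendix~\ref{sec:main}.

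\subsection{Preliminaries}

Write $[p]=\{1,\dots,p\}$, $n=p^d\ge 2$ and $\omega=e^{2\pi\ii/p}$. The Fourier transform of $x\in\CC^{[p]^d}$ is
\[
\wh x_f=\frac1{\sqrt n}\sum_{t\in[p]^d}\omega^{f^\top t}x_t,\qquad f\in[p]^d .
\]
It satisfies $\|\wh x\|_2=\|x\|_2$. For every $p$, the transform and its inverse take $O(n\log n)$ time, by applying the $O(p\log p)$ time FFT of \cite{b70} along each axis. The vector $\wh x_{-k}$ is $\wh x$ with its $k$ entries of largest modulus replaced by zero. Logarithms are binary, and inside $O(\cdot)$ we read $\log k$ as $\log(2k)$. As in \cite{nsw19}, we ignore rounding errors, and the algorithm may draw a uniform point from a square in $\CC$.

\subsection{Our result}

\begin{theorem}[main result, informal version]\label{thm:informal}
Let $x\in\CC^{[p]^d}$ and $k\in[n]$. Suppose we are given the noise level $\mu=\|\wh x_{-k}\|_2/\sqrt k$ and a bound $R^*\ge\|\wh x\|_\infty/\mu$ with $\log R^*=O(\log n)$. From $O(k\log k\log n)$ uniformly random samples of $x$, one can compute in $O(n\log^3n)$ time a vector $y$ which, with probability $1-1/\poly(n)$, is $O(k)$-sparse and satisfies
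\[
\|\wh x-y\|_\infty\le\frac1{\sqrt k}\|\wh x_{-k}\|_2 .
\]
\end{theorem}

The assumptions and the guarantee are those of \cite[Theorems 1.1 and A.16]{nsw19},\footnote{We follow the numbering of the arXiv version. Theorem A.16 there prints $1/k$ in the definition of $\mu$, while the algorithm and its analysis use $1/\sqrt k$. Rescaling $R^*$ by $\sqrt k$ does not affect the condition $\log R^*=O(\log n)$.} and the time bound is smaller by a factor of $\log k$. Table~\ref{tab:prior} lists related results.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
{\bf Reference} & {\bf Samples} & {\bf Time} & {\bf Main tool} & {\bf Guarantee}\\ \hline
\cite{ik14} & $2^{O(d\log d)}k\log n$ & $\wt O(n)$ & filters & $\ell_\infty/\ell_2$\\ \hline
\cite{hr16} & $k\log^2k\log n$ & $\wt O(n)$ & RIP & $\ell_2/\ell_1$\\ \hline
\cite{nsw19} & $k\log k\log n$ & $n\log^3n\log k$ & shifted grids & $\ell_\infty/\ell_2$\\ \hline
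\cite{bik26} & $k\log k\log(2n/k)$ & $\wt O(n)$ & RIP & $\ell_2/\ell_1$\\ \hline
\cite{cl26} & $k\log k\log n$ & $\poly(k\log n)$ & tree search, least squares & $\ell_\infty/\ell_2$\\ \hline
Theorem~\ref{thm:informal} & $k\log k\log n$ & $n\log^3n$ & volume of a box & $\ell_\infty/\ell_2$\\ \hline
\end{tabular}
\caption{Constant factors are omitted. The RIP bounds are paired with an iterative decoder such as \cite{nt09}. In \cite{ik14}, $p$ is a power of $2$. In \cite{cl26}, $p$ is a power of a fixed integer and the stated success probability is $9/10$.}\label{tab:prior}
\end{table}

\subsection{Summary of the previous grid based technique}

The basic step of \cite{nsw19} takes an estimate of $\wh x$ and a batch of $O(k\log n)$ random samples, and halves the $\ell_\infty$ error. Its analysis needs the estimate to be independent of the batch. About $\log R^*$ halvings are required, but the budget allows only $O(\log k)$ batches. Hence the batches must be applied to estimates that were computed from them.

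To control this dependence, \cite{nsw19} shifts the estimate by a random complex number and rounds it to a grid after each pass through the batches. The shift is redrawn until no nonzero coordinate is close to the boundary of a cell. The analysis (A.11--A.15 there) bounds the probability that a shift is rejected, and then the number of attempts. It defines a three-part event that covers every phase and every attempt. Finally, an induction shows that each iterate is \emph{exactly} a rounded shift of the head of $\wh x$, so that it belongs to a short list chosen independently of the samples.

Our proof needs none of these steps. The algorithm has no grid and no rejection loop, and the analysis never identifies the iterates. We also shorten the proof of the basic step, by computing its variance directly from Parseval's identity, but that is only a change of presentation.

\subsection{Recent algorithms: a quick overview}

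Two recent works reach the same number of samples with heavier tools and different aims. Burstein, Iosevich and Krause \cite{bik26} prove RIP for $O(k\log k\log(2n/k))$ random Fourier rows, through an entropy potential and a multiscale counting argument. Together with CoSaMP \cite{nt09} and Markov's inequality, RIP gives $\ell_2/\ell_2$ recovery of a fixed signal with constant probability (see \cite{cl26}). On that route the difficulty lies in the RIP theorem. Cheraghchi and Lyu \cite{cl26} obtain $\poly(k\log n)$ time with no bound on $R^*$, under the restrictions noted in Table~\ref{tab:prior}. They combine a tree search, least squares, matrix Chernoff bounds and an amortized count of samples. We use neither result.

\subsection{Overview of our technique}

\paragraph{Bad starting points have small volume.}
Consider one pass through the $O(\log k)$ batches. From each \emph{fixed} starting point in a box $Q$ around $\wh x$, the pass fails with probability $1/\poly(n)$. By Fubini's theorem, the starting points from which it fails fill, in expectation, a $1/\poly(n)$ fraction of $Q$. Our current estimate depends on the samples and may be one of these bad points. A uniform point of $Q$ would be safe, but we cannot draw one, because we do not know $\wh x$.

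\paragraph{Random restarts.}
It is enough to draw uniformly from \emph{any} subset that fills a constant fraction of $Q$, even one chosen with full knowledge of the samples. Suppose the current error is $\nu$. After thresholding, the estimate vanishes outside a fixed set $S$ of $O(k)$ large frequencies. Let $P$ be the box of radius $\Theta(k\nu)$ around it. Whatever the estimate is, $P$ lies in one fixed box $Q$, which is wider by a factor $1+O(1/k)$ on $S$ and has the same sides elsewhere. Thus
\[
\vol(Q)/\vol(P)=(1+O(1/k))^{O(k)}=O(1).
\]
Restarting from a uniform point of $P$ multiplies the error by $O(k)$. The $O(\log k)$ halvings that follow more than make up for this, and so we can repeat.

\paragraph{Related ideas.}
The halving step and the plan of cycling through $O(\log k)$ batches are due to \cite{nsw19}. Adding noise so that data can be reused is a known principle. Our volume ratio is a bound on max-information in the sense of Dwork et al.\ \cite{dfh15}, and Gilbert et al.\ \cite{ghs12} used privacy to reuse a compressed sensing matrix across signals. The large overlap of nearby cubes underlies the perturbed leader algorithm of Kalai and Vempala \cite{kv05}, who also give a variant with a randomly shifted grid. Moeller et al.\ \cite{mlgk18} observed that perturbing the iterates of hard thresholding improves recovery in practice. What we add is the use of such a perturbation to prove Theorem~\ref{thm:informal}.

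\newpage
\appendix

\section{Algorithm for $d$-dimensional Sparse Fourier Transform by Random Restarts}\label{sec:main}

Fix the signal $x$, the sparsity $k$ and a constant $c>0$. We are given $\mu=\|\wh x_{-k}\|_2/\sqrt k>0$ and $R^*\ge\|\wh x\|_\infty/\mu$, and we may assume $R^*\ge1$. Section~\ref{sec:notations} sets the notation, Section~\ref{sec:algorithm} states the algorithm, and Section~\ref{sec:analysis} shows that it fails with probability at most $n^{-c}$.

\subsection{Notations}\label{sec:notations}

The parameters are
\[
B=14400k,\qquad H=\lceil\log(50k)\rceil,\qquad L=\lceil\log(3R^*)/H\rceil,\qquad R=\lceil\log(16HLn^{c+1})\rceil,
\]
and the error levels are $\nu_\ell=2^{H\ell}\mu/3$ for $0\le\ell\le L$.

\begin{definition}[accuracy and thresholding]
A vector $y\in\CC^{[p]^d}$ is \emph{$\nu$-accurate} if $\|\wh x-y\|_\infty\le\nu$. The vector $\Thr_\nu(y)$ is obtained from $y$ by zeroing every entry of modulus at most $2\nu$.
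\end{definition}

\begin{definition}[batch and square]
A \emph{batch} consists of $R$ lists of $B$ points each, all independent and uniform in $[p]^d$. For $a\in\CC$ and $\rho>0$, let $\cB(a,\rho)=\{a+\alpha+\beta\ii:\alpha,\beta\in[-\rho,\rho]\}$.
\end{definition}

Medians of complex numbers are taken separately in the real and imaginary parts, and $\vol$ is Lebesgue measure on $\CC^{[p]^d}\cong\mathbb{R}^{2n}$.

\subsection{Algorithm}\label{sec:algorithm}

Algorithm~\ref{alg:main} runs $L$ phases, all on the same $2H$ batches. Phase $\ell$ aims to lower the error from $\nu_\ell$ to $\nu_{\ell-1}$. The procedure \textsc{Halve} is \textsc{LinfinityReduce} of \cite{nsw19}, except that it thresholds its input rather than its correction.

\begin{algorithm}[H]
\caption{Fourier sparse recovery by random restarts}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Recover}{$x,k,\mu,R^*$}
  \State Draw independent batches $\cT=(\cT^{(1)},\dots,\cT^{(2H)})$ and read $x$ at their points
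  \State $y^{(L)}\gets 0$
  \For{$\ell=L$ down to $1$}
    \State $z\gets\Thr_{\nu_\ell}(y^{(\ell)})$
    \State $y\gets$ a uniform point of $P=\prod_{f\in[p]^d}\cB(z_f,30k\nu_\ell)$ \label{lin:restart} \Comment{New coins, no new samples}
    \For{$h=2H$ down to $1$} \Comment{The inner loop}
      \State $y\gets\textsc{Halve}(y,2^h\nu_{\ell-1},\cT^{(h)})$
    \EndFor
    \State $y^{(\ell-1)}\gets y$
  \EndFor
  \State \Return $\Thr_{\nu_0}(y^{(0)})$
\EndProcedure
\Statex
\Procedure{Halve}{$y,\nu,(T_1,\dots,T_R)$}
  \State $z\gets\Thr_\nu(y)$, and $w\gets$ the inverse Fourier transform of $z$
  \State $u_{f,r}\gets z_f+\frac{\sqrt n}{B}\sum_{t\in T_r}\omega^{f^\top t}(x_t-w_t)$ for all $f\in[p]^d$, $r\in[R]$ \Comment{One FFT per $r$}
  \State \Return $(\median_{r\in[R]}u_{f,r})_{f\in[p]^d}$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}\label{sec:analysis}

Let $S=\{f:|\wh x_f|>\nu_0\}$. Since $\|\wh x_{-k}\|_2^2=9k\nu_0^2$, treating the top $k$ coordinates separately gives
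\begin{equation}\label{eq:S}
|S|\le k+9k=10k\qquad\text{and}\qquad\sum_{f\notin S}|\wh x_f|^2\le k\nu_0^2+9k\nu_0^2=10k\nu_0^2 .
\end{equation}

\begin{fact}[thresholding]\label{fac:thr}
If $\nu\ge\nu_0$ and $y$ is $\nu$-accurate, then $z=\Thr_\nu(y)$ is $3\nu$-accurate and $\supp(z)\subseteq S$.
\end{fact}

\begin{proof}
If $|y_f|>2\nu$, then $z_f=y_f$ and $|\wh x_f|>\nu\ge\nu_0$. Otherwise $z_f=0$ and $|\wh x_f|\le3\nu$.
\end{proof}

The first lemma is the usual median-of-means estimate, for an input that does not depend on the batch.

\begin{lemma}[guarantee of \textsc{Halve}]\label{lem:halve}
Fix $\nu\ge\nu_0$ and a $\nu$-accurate vector $y$. With probability at least $1-n2^{-R}$ over the batch, $\textsc{Halve}(y,\nu,(T_1,\dots,T_R))$ is $(\nu/2)$-accurate.
\end{lemma}

\begin{proof}
Fix $f$. For uniform $t$, the variable $\sqrt n\,\omega^{f^\top t}(x_t-w_t)$ has mean $\wh x_f-z_f$. By Parseval's identity, Fact~\ref{fac:thr} and \eqref{eq:S}, its squared modulus has mean
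\[
\|x-w\|_2^2=\|\wh x-z\|_2^2\le 10k(3\nu)^2+10k\nu_0^2\le100k\nu^2 .
\]
Averaging $B$ independent copies gives $\E|u_{f,r}-\wh x_f|^2\le100k\nu^2/B=\nu^2/144$. By Markov's inequality, $|u_{f,r}-\wh x_f|>\nu/3$ with probability at most $1/16$. The probability that this happens for at least half of the indices $r$ is therefore at most $2^R16^{-R/2}=2^{-R}$. In the remaining case, the real and imaginary parts of the median are each off by at most $\nu/3$, so its error is at most $\sqrt2\,\nu/3<\nu/2$. A union bound over $f$ finishes the proof.
\end{proof}

The second lemma handles the reuse of samples. Let $\cE_\ell$ be the event that $y^{(\ell)}$ is $\nu_\ell$-accurate.

\begin{lemma}[guarantee of one phase]\label{lem:phase}
For every $\ell\in[L]$, we have $\Pr[\cE_\ell\setminus\cE_{\ell-1}]\le16Hn2^{-R}$.
\end{lemma}

\begin{proof}
Consider the nonrandom box
\[
Q=\prod_{f\in S}\cB\big(\wh x_f,(30k+3)\nu_\ell\big)\times\prod_{f\notin S}\cB\big(0,30k\nu_\ell\big).
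\]
Let $\Bad(\cT)$ be the set of $q\in Q$ such that the inner loop of phase $\ell$, started from $y=q$, ends at a vector that is not $\nu_{\ell-1}$-accurate. This is a Borel set determined by $\cT$.

({\bf The bad set is small.}) Fix $q\in Q$. Since $|\wh x_f|\le\nu_\ell$ for $f\notin S$,
\[
\|\wh x-q\|_\infty\le\sqrt2\,(30k+3)\nu_\ell\le50k\nu_\ell\le2^{2H}\nu_{\ell-1},
\]
which is the accuracy required by the first call to \textsc{Halve}. In the loop started from the fixed point $q$, the input of each call depends only on the batches of the preceding calls, so it is independent of its own batch. By Lemma~\ref{lem:halve}, each of the $2H$ calls is the first to fail with probability at most $n2^{-R}$. Fubini's theorem now gives
\begin{equation}\label{eq:bad}
\E\big[\vol(\Bad(\cT))\big]=\int_Q\Pr[q\in\Bad(\cT)]\,dq\le2Hn2^{-R}\vol(Q).
\end{equation}

({\bf The restart misses it.}) Condition on any values of $\cT$ and $y^{(\ell)}$ for which $\cE_\ell$ holds, and let $P$ be the box on Line~\ref{lin:restart}. By Fact~\ref{fac:thr}, its center $z$ satisfies $|z_f-\wh x_f|\le3\nu_\ell$ for $f\in S$, and $z_f=0$ for $f\notin S$. Hence $P\subseteq Q$, and the two boxes have the same factors outside $S$. By \eqref{eq:S},
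\[
\frac{\vol(Q)}{\vol(P)}=\Big(1+\frac1{10k}\Big)^{2|S|}\le e^2<8 .
\]
The starting point is uniform in $P$, and $\cE_{\ell-1}$ fails only if this point lies in $\Bad(\cT)$. So the conditional probability that $\cE_{\ell-1}$ fails is at most $8\vol(\Bad(\cT))/\vol(Q)$. Averaging over $\cT$ and $y^{(\ell)}$, we get
\[
\Pr[\cE_\ell\setminus\cE_{\ell-1}]\le\E\left[\mathbf 1_{\cE_\ell}\cdot\frac{8\vol(\Bad(\cT))}{\vol(Q)}\right]\le16Hn2^{-R},
\]
where the last step uses $\mathbf 1_{\cE_\ell}\le1$ and \eqref{eq:bad}.
\end{proof}

It remains to sum over the phases and to count samples and time.

\begin{theorem}[main result, formal version]\label{thm:formal}
Let $c>0$ be a constant, let $p,d$ be positive integers with $n=p^d\ge2$, and let $x\in\CC^{[p]^d}$ and $k\in[n]$. Suppose we are given $\mu=\|\wh x_{-k}\|_2/\sqrt k$ and $R^*\ge\|\wh x\|_\infty/\mu$ with $\log R^*=O(\log n)$. Algorithm~\ref{alg:main} reads $O(k\log k\log n)$ entries of $x$, chosen nonadaptively, and runs in $O(n\log^3n)$ time. With probability at least $1-n^{-c}$, its output $y$ is $10k$-sparse and
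\[
\|\wh x-y\|_\infty\le\frac1{\sqrt k}\|\wh x_{-k}\|_2=\frac1{\sqrt k}\min_{k\text{-sparse }x'}\|\wh x-x'\|_2 .
\]
\end{theorem}

\begin{proof}
The event $\cE_L$ always holds, because $y^{(L)}=0$ and $\|\wh x\|_\infty\le R^*\mu\le\nu_L$. By Lemma~\ref{lem:phase}, $\cE_0$ fails with probability at most
\[
\sum_{\ell=1}^L\Pr[\cE_\ell\setminus\cE_{\ell-1}]\le16HLn2^{-R}\le n^{-c}.
\]
On $\cE_0$, Fact~\ref{fac:thr} shows that the output is supported on $S$, hence $10k$-sparse, and has error at most $3\nu_0=\mu$.

We have $HL\le\log(3R^*)+H=O(\log n)$, and so $R=O(\log n)$. The number of samples is $2HRB=O(k\log k\log n)$. The time is dominated by the $2HL=O(\log n)$ calls to \textsc{Halve}. Each call processes $RB=O(n\log n)$ samples, performs $R+1$ FFTs and finds $n$ medians of $R$ numbers, which takes $O(n\log^2n)$ time.
\end{proof}

\begin{remark}
The proof uses only that the transform is unitary, has entries of modulus $1/\sqrt n$, and can be applied and inverted in $O(n\log n)$ time. It therefore covers every universe $[p_1]\times\dots\times[p_d]$. Also, $R^*$ enters the number of samples only through $\log L$. So the sample bound still holds when $\log R^*\le\poly(n)$, and the time is then $O(n\log^2n\cdot\log(2kR^*))$.
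\end{remark}

\end{document}
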